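\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\co}[1]{{#1}^{\mathrm{co}B}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\tot}{\mathbin{\widetilde{\otimes}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=1cm}

\title[Frobenius functors, one-sided antipodes, hopfish algebras]{Frobenius functors, one-sided antipodes and hopfish algebras}
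\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Saracco, the free Hopf module functor over a bialgebra is Frobenius exactly when there is a right antipode which is both anti-multiplicative and anti-comultiplicative. We prove that, for a bialgebra which is flat or has any right antipode, it suffices that the two adjoints of this functor vanish on the same Hopf modules. We also prove that anti-multiplicativity can be traded for the hopfish property. Neither of the two conditions on the antipode can be dropped. Moreover, there are hopfish bialgebras, with and without a right antipode, for which the functor is not Frobenius. This answers a question of Saracco in the negative and shows that one-sided Hopf algebras are not stable under Drinfeld twists.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Structure Theorem of Hopf modules, which goes back to Larson and Sweedler \cite{LS}, recognizes Hopf algebras as the bialgebras $B$ for which the free Hopf module functor $-\otimes B$ is an equivalence. For an arbitrary bialgebra, this functor has a left adjoint $M\mapsto\cl{M}=M/MB^+$ and a right adjoint $M\mapsto\co{M}$. Saracco \cite[Theorem 2.7]{Sar} proved that the two adjoints are naturally isomorphic, so that $-\otimes B$ is \emph{Frobenius}, if and only if $B$ has a right antipode, in the sense of Green, Nichols and Taft \cite{GNT}, which is anti-multiplicative and anti-comultiplicative. He observed that $B$ then gives a hopfish algebra in the sense of Tang, Weinstein and Zhu \cite{TWZ}, and he asked whether the converse holds \cite[Remark 2.15]{Sar}.

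This theorem has since been extended in several ways. Ardizzoni and Bottegoni \cite[Theorem 3.31]{AB} added the semiseparability of the coinvariant functor to the equivalent conditions. Ardizzoni, Menini and Saracco \cite[\S2]{AMS} added the invertibility of a second canonical map. Bottegoni, Ferri and Saracco \cite{BFS} carried the theorem over to braided monoidal categories. These criteria involve a natural splitting or the invertibility of a canonical map, and they keep both conditions on the antipode. The examples of Nichols and Taft \cite{NT} show that the two conditions may fail together (see also \cite{RT,LT}). We know of no earlier example which separates them.

Our first result, Theorem \ref{thm:main}, requires no map between the adjoints at all. If $B$ is flat over the base ring, or has some right antipode, then $-\otimes B$ is Frobenius as soon as
\[
\co{M}=0\iff \cl{M}=0\qquad\text{for every Hopf module }M.
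\]
Over a field, for instance, it is enough that $\co M$ and $\cl M$ always have the same dimension. The criterion also holds in abelian braided monoidal categories (Corollary \ref{cor:braided}). Each of its two implications can replace one of the two conditions on the antipode, and the hopfish property can replace anti-multiplicativity.

It is then natural to ask whether one condition alone is enough. We show that it is not, over every non-zero commutative ring. By Theorem \ref{thm:independent}, a bialgebra may have anti-multiplicative right antipodes and no anti-comultiplicative one, and vice versa. By Theorem \ref{thm:hopfish}, Saracco's question has a negative answer: a hopfish bialgebra may have no one-sided antipode at all, and $-\otimes B$ may fail to be Frobenius even for a hopfish right Hopf algebra. The reason is that Drinfeld twists preserve the hopfish property but not the Frobenius property. Two finer questions which we do not settle are stated in Remark \ref{rem:open}.

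Section \ref{sec:prelim} collects what we need on adjoint triples, Hopf modules and multiplicative matrices. Section \ref{sec:kernels} contains the new criteria. In Section \ref{sec:independent} we separate the two conditions on the antipode, and Section \ref{sec:hopfish} deals with hopfish algebras.

\subsection*{Notations and conventions}
We work over a non-zero commutative ring $\K$, and $\M$ is the category of $\K$-modules. A bialgebra $B$ has unit $u$, comultiplication $\Delta(b)=b_1\otimes b_2$, counit $\varepsilon$ and augmentation ideal $B^+$. Right coactions are written $\delta(m)=m_0\otimes m_1$, and $\M_B^B$ is the category of right Hopf modules. The convolution product is denoted by $*$. A linear map $S$ is \emph{anti-multiplicative} if $S(ab)=S(b)S(a)$ and \emph{anti-comultiplicative} if $\Delta S(a)=S(a_2)\otimes S(a_1)$. Results of \cite{Sar} are numbered as in its arXiv version.

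\section{Preliminaries}\label{sec:prelim}

\subsection{Adjoint triples}
Let $\cL\dashv\cF\dashv\cR$ be an adjoint triple with $\cF$ fully faithful. Write $\eta,\epsilon$ for the unit and counit of $\cL\dashv\cF$, and $\gamma,\theta$ for those of $\cF\dashv\cR$. By \cite[\S1]{Sar}, $\cF$ is Frobenius if and only if
\[
\sigma=\cL\theta\circ(\epsilon\cR)^{-1}=(\gamma\cL)^{-1}\circ\cR\eta\colon\cR\to\cL
\]
is invertible. The next statement is a variant of familiar facts on TTF triples \cite{Jans,PV}. Here the image of $\cF$ is not assumed to be closed under subobjects or quotients.

\begin{proposition}\label{prop:abelian}
Assume that both categories are abelian and that the essential image of $\cF$ is closed under extensions.
\begin{enumerate}
\item Every $\sigma_M$ is a monomorphism if and only if $\cL M=0$ implies $\cR M=0$.
\item Every $\sigma_M$ is an epimorphism if and only if $\cR M=0$ implies $\cL M=0$.
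\end{enumerate}
\end{proposition}

\begin{proof}
The two assertions are dual, and necessity is clear. Suppose that $\cL$ vanishes only where $\cR$ does, and fix $M$. Since $\cL\eta_M$ is invertible, the cokernel $N$ of $\eta_M$ has $\cL N=0$. Hence $\cR N=0$, the projection $\cF\cL M\to N$ is zero, and $\eta_M$ is an epimorphism.

Let $K$ be its kernel. Pushing out along $\eta_K$ gives an exact sequence
\[
0\to\cF\cL K\to M'\to\cF\cL M\to0 .
\]
As $M'$ is in the essential image of $\cF$, the morphism $M\to M'$ factors through $\eta_M$, and so it vanishes on $K$. Thus $\eta_K=0$, which means $\cL K=0$. Therefore $\cR K=0$ and $\cR\eta_M$ is a monomorphism.
\end{proof}

\subsection{Hopf modules and one-sided antipodes}
For a bialgebra $B$, the functor $-\otimes B\colon\M\to\M_B^B$ is fully faithful, with left adjoint $\cl{(-)}$ and right adjoint $\co{(-)}$. In this case
\[
\eta_M(m)=\cl{m_0}\otimes m_1,\qquad \theta_M(m\otimes b)=mb,\qquad \sigma_M(m)=\cl m .
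\]
If $N$ is a right $B$-module, $N\hot B$ denotes the Hopf module $N\otimes B$ with the diagonal action and the coaction of $B$. Its coinvariants are $N\otimes1\cong N$. If $P$ is a right $B$-comodule, $P\tot B$ denotes the Hopf module $P\otimes B$ with the diagonal coaction and the action of $B$, and $\cl{P\tot B}\cong P$. As in \cite{AMS}, we put
\[
B\oslash B=\cl{B\hot B}=\frac{B\otimes B}{(B\otimes B)\Delta(B^+)},\qquad i_B\colon B\to B\oslash B,\quad b\mapsto b\oslash1 .
\]
The map $i_B$ is the component $\sigma_{B\hot B}$. The quotient $B\oslash B$ is a left $B\otimes B$-module, and we regard it as a left $B$-module through the first factor.

A \emph{right antipode} is a linear map $S\colon B\to B$ with $\id*S=u\varepsilon$. It satisfies $S(1)=1$ and $\varepsilon S=\varepsilon$. If one exists, $B$ is a \emph{right Hopf algebra}. For brevity, we call $B$ a \emph{strong} right Hopf algebra if some right antipode is both anti-multiplicative and anti-comultiplicative.

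\begin{theorem}[{\cite[Theorem 2.7]{Sar}}]\label{thm:saracco}
The functor $-\otimes B$ is Frobenius if and only if $i_B$ is bijective, if and only if $B$ is a strong right Hopf algebra. If so, $i_B^{-1}(a\oslash b)=aS(b)$ for the anti-multiplicative and anti-comultiplicative right antipode $S$.
\end{theorem}

If $S$ is anti-multiplicative, the elements $a$ with
\begin{equation}\label{eq:weak}
a_1S(a_2)=\varepsilon(a)S(1)
\end{equation}
form a subalgebra, so that \eqref{eq:weak} can be checked on generators. The same holds for anti-comultiplicativity when $S(1)$ is grouplike.

\subsection{Multiplicative matrices}\label{ssec:matrices}
A square matrix $X=(x_{ij})$ over a bialgebra is \emph{multiplicative} if $\Delta(x_{ij})=\sum_l x_{il}\otimes x_{lj}$ and $\varepsilon(x_{ij})=\delta_{ij}$. Grouplike elements are the multiplicative matrices of size one. Kronecker products $X\boxtimes Y=(x_{ij}y_{kl})$ of multiplicative matrices are multiplicative.

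If $X,Y$ are multiplicative and $\Phi$ is a scalar matrix, the entries of $\Phi X-Y\Phi$ generate a bi-ideal. In particular, this applies to relations $XY^t=hI$ and $Y^tX=hI$ with $h$ grouplike. Indeed, they read $(X\boxtimes Y)v=vh$ and $v^t(Y\boxtimes X)=hv^t$, where $v=\sum_jv_j\otimes v_j$ for the standard basis $(v_j)$. Linear maps are applied to matrices entrywise. For anti-multiplicative $S$ we have
\begin{equation}\label{eq:transpose}
S(XY)^t=S(Y)^tS(X)^t .
\end{equation}

\begin{example}[{\cite[Example 21]{GNT}, \cite[Example 2.9]{Sar}}]\label{ex:GNT}
Let $G_n$ be the bialgebra generated by the entries of multiplicative $n\times n$ matrices $A_0,A_1,A_2,\dots$ subject to
\[
A_rA_{r+1}^t=I\quad(r\geq0),\qquad A_{r+1}^tA_r=I\quad(r\geq1).
\]
It is a strong right Hopf algebra with $S(A_r)=A_{r+1}^t$. Green, Nichols and Taft proved that, over a field and for $n\geq2$, this $S$ is not a left antipode; equivalently, $A_1^tA_0\neq I$. Passing to a residue field, we see that the same holds over $\K$.
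\end{example}

\section{The free Hopf module functor and the kernels of its adjoints}\label{sec:kernels}

In this section we study the following two conditions on a bialgebra $B$.
\begin{itemize}[leftmargin=1.2cm]
\item[(I)] Every Hopf module $M$ with $\cl M=0$ satisfies $\co M=0$.
\item[(S)] Every Hopf module $M$ with $\co M=0$ satisfies $\cl M=0$.
\end{itemize}
We begin by separating the two halves of the computation in \cite[Proposition 2.4]{Sar}.

\begin{lemma}\label{lem:halves}
Let $S$ and $S'$ be right antipodes of $B$.
\begin{enumerate}
\item If $S$ is anti-multiplicative, then every $\sigma_M$ is injective.
\item If $S'$ is anti-comultiplicative, then every $\sigma_M$ is surjective.
\item If both hypotheses hold, then $S=S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $m\mapsto m_0S(m_1)$ kills $MB^+$ and is the identity on $\co M$.

(2) The element $m_0S'(m_1)$ is coinvariant, and its class is $\cl m$.

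(3) Taking $m=1\otimes b\in B\hot B$ in (2), we get $1\oslash b=S'(b)\oslash1$. Now apply the well-defined map $a\oslash b\mapsto aS(b)$.
\end{proof}

\begin{lemma}\label{lem:extensions}
If $B$ is flat over $\K$, then free Hopf modules are closed under extensions.
\end{lemma}

\begin{proof}
The category $\M_B^B$ is abelian, and the complex
\[
M\xrightarrow{\ \partial^0\ }M\otimes B\xrightarrow{\ \partial^1\ }M\otimes B\otimes B,
\]
with $\partial^0=\delta-M\otimes u$ and $\partial^1=\delta\otimes B-M\otimes\Delta+M\otimes B\otimes u$, is an exact functor of $M$. We have $\ker\partial^0=\co M$. If $M=V\otimes B$, then $h=V\otimes\varepsilon\otimes B$ satisfies $(h\otimes B)\partial^1=\id-\partial^0h$, so the complex is exact in the middle. Consequently, an exact sequence $0\to V\otimes B\to M\to W\otimes B\to0$ remains exact after taking coinvariants. By the five lemma, $\theta_M$ is invertible.
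\end{proof}

\begin{proposition}\label{prop:IS}
Assume that $B$ is flat over $\K$ or that it has a right antipode. Then \textup{(I)} holds if and only if every $\sigma_M$ is injective, and \textup{(S)} holds if and only if every $\sigma_M$ is surjective.
\end{proposition}

\begin{proof}
The flat case follows from Proposition \ref{prop:abelian} and Lemma \ref{lem:extensions}. Let $R$ be a right antipode. We need only deduce injectivity from (I) and surjectivity from (S).

Assume (I). For a comodule $P$, the morphism of Hopf modules $\eta\colon P\tot B\to P\otimes B$ is $p\otimes b\mapsto p_0\otimes p_1b$. It has the $B$-linear section $p\otimes b\mapsto p_0\otimes R(p_1)b$. Its kernel $K(P)$ is therefore a direct summand as a $B$-module, and $K(P)\otimes B=\ker(\eta\otimes B)$. Thus $K(P)$ is a Hopf module, and $\cl{K(P)}=\ker\cl\eta=0$.

Let $M$ be a Hopf module and let $P=M\otimes B$ have the diagonal coaction. Consider the morphisms of Hopf modules
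\[
P\tot B\xrightarrow{\ d\ }M\tot B\xrightarrow{\ \mu\ }M,\qquad d(m\otimes a\otimes b)=ma\otimes b-m\otimes ab,
\]
where $\mu$ is the action, so that $\mu d=0$. By naturality of $\eta$, $d$ maps $K(P)$ into $K(M)$. The Hopf module $N=K(M)/dK(P)$ has $\cl N=0$, hence $\co N=0$.

Now take $m\in\ker\sigma_M$ and write $m=\sum m^ia^i$ with $a^i\in B^+$. Choose $z\in P\tot B$ with $\eta(z)=\sum m^i\otimes a^i\otimes1$, and put $n=m\otimes1-d(z)$. Both $m\otimes1$ and $d(z)$ are sent by $\eta$ to $m\otimes 1$, so $n\in K(M)$. Since $\eta(z)$ is coinvariant, $\delta(z)-z\otimes1$ lies in $K(P)\otimes B$. Since $m\otimes1$ is coinvariant,
\[
\delta(n)-n\otimes1=-(d\otimes B)\big(\delta(z)-z\otimes1\big).
\]
The class of $n$ in $N$ is thus coinvariant, hence zero. It follows that $m=\mu(n)=0$.

Assume (S), and let $M$ be a Hopf module. The morphism $\theta\colon M\otimes B\to M\hot B$, $m\otimes b\mapsto mb_1\otimes b_2$, is bijective on coinvariants. It has the colinear retraction $m\otimes b\mapsto mR(b_1)\otimes b_2$. Hence its cokernel $K'$ has no non-zero coinvariants.

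Define $M^{(0)}=M$ and $M^{(j+1)}=M^{(j)}/\co{(M^{(j)})}B$, and let $M/M'$ be the colimit of these quotients. Coinvariants commute with filtered colimits, and the transition maps kill them. So $\co{(M/M')}=0$, and (S) gives $M=M'+MB^+$. As $\co{(K')}=0$, the composite of $\delta\colon M\to M\hot B$ with the projection onto $K'$ factors through every $M^{(j)}$, and so it kills $M'$.

Therefore each $m\in M'$ satisfies $\delta(m)=\sum m^ib^i_1\otimes b^i_2$ for suitable $m^i\in M$ and $b^i\in B$. By coassociativity,
\[
\sum\delta(m^i)\Delta(b^i_1)\otimes b^i_2=\sum(m^i\otimes1)\Delta(b^i_1)\otimes b^i_2 .
\]
Applying $w\otimes b\mapsto w\Delta(R(b))$, we find that $m'=\sum m^i\varepsilon(b^i)$ is coinvariant. Since $m=\sum m^ib^i$, we have $\cl m=\sigma_M(m')$. Hence $\sigma_M$ is surjective.
\end{proof}

\begin{lemma}\label{lem:projective}
If $B$ has a right antipode $R$ and $B\oslash B$ is a projective left $B$-module, then every $\sigma_M$ is injective.
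\end{lemma}

\begin{proof}
Lift the $B$-linear map $a\oslash b\mapsto\varepsilon(ab)$ along $\varepsilon$ to a $B$-linear map $\tau\colon B\oslash B\to B$. The element $\beta=\tau(1\oslash1)$ has $\varepsilon(\beta)=1$. The map $\nu(m)=m_0\tau(1\oslash m_1)$ satisfies
\[
\nu(mb)=m_0\tau(b_1\oslash m_1b_2)=\varepsilon(b)\nu(m),
\]
so it kills $MB^+$. For $m\in\ker\sigma_M$ we obtain $m\beta=\nu(m)=0$. Applying $\delta$ gives $m\beta_1\otimes\beta_2=0$, whence $m=m\beta_1R(\beta_2)=0$.
\end{proof}

We can now state our first main result.

\begin{theorem}\label{thm:main}
For a bialgebra $B$ over a commutative ring, the following are equivalent.
\begin{enumerate}
\item The functor $-\otimes B\colon\M\to\M_B^B$ is Frobenius, that is, $B$ is a strong right Hopf algebra.
\item $B$ has a right antipode, and for each Hopf module $M$ there is some $\K$-linear isomorphism $\co M\cong\cl M$.
\item $B$ has a right antipode, and $\co{(-)}$ and $\cl{(-)}$ vanish on the same Hopf modules.
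\item $B$ has an anti-multiplicative right antipode and satisfies \textup{(S)}.
\item $B$ has an anti-comultiplicative right antipode and satisfies \textup{(I)}.
\item $B$ has an anti-comultiplicative right antipode, and $B\oslash B$ is a projective left $B$-module.
\end{enumerate}
If $B$ is flat over $\K$, the existence of a right antipode can be omitted from \textup{(2)} and \textup{(3)}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:saracco}, (1) implies all the other conditions, and clearly (2) implies (3). Under (3), or under its flat variant, $\sigma$ is invertible by Proposition \ref{prop:IS}. Under (4) or (5), it is invertible by Lemma \ref{lem:halves} and Proposition \ref{prop:IS}. Under (6), it is invertible by Lemmas \ref{lem:halves} and \ref{lem:projective}.
\end{proof}

The flat case uses no elements, and so it also strengthens the main theorem of \cite{BFS} in the abelian setting.

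\begin{corollary}\label{cor:braided}
Let $B$ be a bimonoid in an abelian braided monoidal category with additive tensor product, and assume that $-\otimes B$ is exact. Then $B$ has an anti-multiplicative and anti-comultiplicative right antipode if and only if $\co{(-)}$ and $\cl{(-)}$ vanish on the same Hopf modules.
\end{corollary}

\begin{proof}
Consider a braided monoidal category with reflexive coequalizers and coreflexive equalizers, in which $B\otimes-$ preserves the former. By \cite{BFS}, the adjoint triple exists there, and $-\otimes B$ is Frobenius if and only if $B$ has such an antipode. In our setting these assumptions hold and Hopf modules form an abelian category. The proof of Lemma \ref{lem:extensions} applies unchanged, so we conclude by Proposition \ref{prop:abelian}.
\end{proof}

\section{Anti-multiplicative and anti-comultiplicative right antipodes}\label{sec:independent}

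Throughout this section, $H$ is a strong right Hopf algebra which is not a Hopf algebra, for instance $G_2$. We write $S$ for its anti-multiplicative and anti-comultiplicative right antipode. Then
\[
\zeta:=u\varepsilon-S*\id\neq0,\qquad \id*\zeta=0 .
\]
We use $\zeta$ to perturb the antipode of two extensions of $H$. They are instances of the tensor algebra and cotensor coalgebra constructions of Nichols \cite{Nichols}. As $H$ has no antipode, we describe them in full.

\begin{proposition}\label{prop:mult}
$H$ is a retract of a bialgebra which has two distinct anti-multiplicative right antipodes.
\end{proposition}

\begin{proof}
Let $B$ be the algebra obtained by freely adjoining to $H$ symbols $[x]$ which depend linearly on $x\in H$. It is a bialgebra with
\[
\Delta[x]=x_1\otimes[x_2]+[x]\otimes1,\qquad\varepsilon[x]=0,
\]
and $[x]\mapsto0$ is a bialgebra retraction onto $H$. For $\nu\in\{0,1\}$, extend $S$ to an algebra anti-endomorphism $S_\nu$ of $B$ by
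\[
S_\nu[x]=-S(x_1)[x_2]+\nu\,\zeta(x).
\]
Then $x_1S_\nu[x_2]+[x]=\nu\,x_1\zeta(x_2)=0$. So \eqref{eq:weak} holds on generators, and $S_\nu$ is a right antipode. Finally, $S_0\neq S_1$ because $\zeta\neq0$.
\end{proof}

\begin{proposition}\label{prop:comult}
$H$ is a retract of a bialgebra which has two distinct anti-comultiplicative right antipodes.
\end{proposition}

\begin{proof}
Let $B=\bigoplus_{n\geq0}B_n$ with $B_n=H^{\otimes(2n+1)}$, and write its tensors as $h^0|x^1|h^1|\cdots|x^n|h^n$. It is a graded coalgebra with
\[
\Delta(h^0|x^1|\cdots|x^n|h^n)=\sum_{j=0}^n(h^0|\cdots|x^j|h^j_1)\otimes(h^j_2|x^{j+1}|\cdots|h^n).
\]
Let $\pi_0\colon B\to H$ be the projection onto $B_0$, so that the counit is $\varepsilon\pi_0$. Let $\pi_1\colon B\to H$ vanish outside $B_1$, with $\pi_1(h|x|h')=\varepsilon(h)x\varepsilon(h')$. The projection onto $B_n$ is
\begin{equation}\label{eq:proj}
(\pi_0\otimes\pi_1\otimes\pi_0\otimes\cdots\otimes\pi_1\otimes\pi_0)\Delta^{(2n)},
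\end{equation}
where $\Delta^{(2n)}\colon B\to B^{\otimes(2n+1)}$ is the iterated comultiplication.

This gives a universal property. Let $C$ be a graded coalgebra, $\phi_0\colon C\to H$ a coalgebra map supported in degree $0$, and $\phi_1\colon C\to H$ a linear map supported in degree $1$. Then
\[
\phi=\sum_{n\geq 0}(\phi_0\otimes\phi_1\otimes\cdots\otimes\phi_1\otimes\phi_0)\Delta^{(2n)}
\]
is the unique graded coalgebra map $C\to B$ with $\pi_0\phi=\phi_0$ and $\pi_1\phi=\phi_1$. In particular, there is a graded coalgebra map $B\otimes B\to B$ determined by
\[
\pi_0(ab)=\pi_0(a)\pi_0(b),\qquad\pi_1(ab)=\pi_0(a)\pi_1(b)+\pi_1(a)\varepsilon(b).
\]
By uniqueness, it is associative with unit $1\in B_0$. Thus $B$ is a bialgebra and $\pi_0$ is a retraction onto $H=B_0$.

For $\nu\in\{0,1\}$, let $S_\nu\colon B^{\mathrm{cop}}\to B$ be the graded coalgebra map with
\[
\pi_0S_\nu=S\pi_0,\qquad\pi_1S_\nu=\big((\nu\zeta-S)\pi_0\big)*\pi_1 ,
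\]
where convolution is taken with respect to the comultiplication of $B$. Put $E=\id*S_\nu$. Call a linear map $\phi$ defined on $B$ \emph{good} if $\phi E=\phi u\varepsilon$. The map $\pi_0$ is good, and so is $\pi_1$, because
\[
\pi_1E=\pi_0*(\pi_1S_\nu)+\pi_1=-\pi_1+\pi_1=0 .
\]
Since $\Delta E(a)=a_1S_\nu(a_4)\otimes a_2S_\nu(a_3)$, the map $(\phi\otimes\psi)\Delta$ is good whenever $\phi$ and $\psi$ are. So all the projections \eqref{eq:proj} are good, and $E=u\varepsilon$. Finally, $\pi_1(S_1-S_0)(h|1|1)=\zeta(h)$, so $S_0\neq S_1$.
\end{proof}

Neither of these bialgebras is a strong right Hopf algebra, by Lemma \ref{lem:halves}(3). Together with the rest of that lemma, this proves our second main result.

\begin{theorem}\label{thm:independent}
Every strong right Hopf algebra which is not a Hopf algebra is a retract of two bialgebras $B'$ and $B''$ with the following properties.
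\begin{enumerate}
\item $B'$ has an anti-multiplicative right antipode and no anti-comultiplicative one. All its maps $\sigma_M$ are injective, but $i_{B'}$ is not surjective.
\item $B''$ has an anti-comultiplicative right antipode and no anti-multiplicative one. All its maps $\sigma_M$ are surjective, but $i_{B''}$ is not injective.
\end{enumerate}
In particular, neither condition on the antipode can be removed from Theorem \ref{thm:saracco}, and neither \textup{(I)} nor \textup{(S)} can be removed from Theorem \ref{thm:main}.
\end{theorem}

\begin{remark}
The introduction of \cite{BFS} lists, among the conditions equivalent to the Frobenius property, that $\sigma_M$ be a split monomorphism for every $M$. Over a field, every component of $\sigma$ for $B'$ is a split monomorphism. That condition must therefore be read with retractions which are natural in $M$.
\end{remark}

\section{Hopfish algebras and Drinfeld twists}\label{sec:hopfish}

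By \cite[Theorem 4.2]{TWZ}, $B\oslash B$ is a preantipode for the modulation of $B$. We say that $B$ is \emph{hopfish} if this preantipode is an antipode in the sense of \cite{TWZ}, that is, if $B\oslash B$ is a free left $B$-module of rank one. This holds when $i_B$ is bijective, and the question in \cite[Remark 2.15]{Sar} is whether the converse is true. We first record two cases in which it is.

\begin{proposition}\label{prop:positive}
Let $B$ be hopfish.
\begin{enumerate}
\item If $B$ has an anti-comultiplicative right antipode, then $-\otimes B$ is Frobenius.
\item If $\K$ is a field and $B$ is left noetherian, then $B$ is a Hopf algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) is contained in Theorem \ref{thm:main}. For (2), let $X$ be a multiplicative $n\times n$ matrix. Consider the endomorphism $\phi$ of the noetherian module $(B\oslash B)^n$ given by $\phi(q)_l=\sum_j(1\otimes x_{jl})q_j$, and put $L=i_B(B)^n$. Since $\sum_jx_{ij}\oslash x_{jl}=\delta_{il}(1\oslash1)$, we have $L\subseteq\phi L$.

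The chain $L\subseteq\phi L\subseteq\phi^2L\subseteq\cdots$ stabilizes. On its union $\phi$ is surjective, hence injective, and so $\phi L=L$. Thus $1\oslash x_{jl}\in i_B(B)$. The entries of multiplicative matrices span $B$, so $i_B$ is surjective. As $B\oslash B\cong B$ is noetherian, $i_B$ is bijective, and $B$ has a right antipode $S$. Over a left noetherian ring, $XS(X)=I$ implies $S(X)X=I$. Hence $S$ is an antipode.
\end{proof}

Recall from \cite{Drinfeld} that a \emph{twist} of a bialgebra $C$ is an invertible element $J=J^1\otimes J^2$ of $C\otimes C$ such that
\[
(J\otimes1)(\Delta\otimes C)(J)=(1\otimes J)(C\otimes\Delta)(J),\qquad \varepsilon(J^1)J^2=1=J^1\varepsilon(J^2).
\]
The algebra $C$ with comultiplication $J\Delta(-)J^{-1}$ is a bialgebra $C^J$, and $C$ is recovered by twisting $C^J$ with $J^{-1}$. If $C$ is a Hopf algebra, then $J^1S(J^2)$ is invertible and $C^J$ is a Hopf algebra \cite[Theorem 2.3.4]{Majid}. In the one-sided case the following remains true.

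\begin{proposition}\label{prop:twist}
Let $J$ be a twist of a strong right Hopf algebra $(C,S)$, and put $B=C^J$ and $U=J^1S(J^2)$.
\begin{enumerate}
\item $B$ is hopfish.
\item $i_B$ is bijective if and only if $U$ is invertible.
\item If $UU'=1$, then $b\mapsto US(b)U'$ is a right antipode of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Right multiplication by $J$ maps the left ideal generated by $J\Delta(C^+)J^{-1}$ onto the one generated by $\Delta(C^+)$. So it induces an isomorphism $B\oslash B\cong C\oslash C$. Composing with $i_C^{-1}$, we obtain the isomorphism of left modules
\[
B\oslash B\to B,\qquad a\oslash b\mapsto aUS(b).
\]
This proves (1). It identifies $i_B$ with right multiplication by $U$, which gives (2). It also shows that $b_1US(b_2)=\varepsilon(b)U$ for the comultiplication of $B$, which gives (3).
\end{proof}

Our twists will come from one-sided invertible elements.

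\begin{lemma}\label{lem:twist}
Let $x,y$ be elements of a bialgebra $C$ with $xy=1$ and $\varepsilon(x)=1$. Assume that the idempotent $f=yx$ satisfies
\begin{equation}\label{eq:f}
(f\otimes f)\Delta(f)=f\otimes f,\qquad\Delta(f)(f\otimes f)=\Delta(f).
\end{equation}
Then $J=(x\otimes x)\Delta(y)$ is a twist, with inverse $\Delta(x)(y\otimes y)$.
\end{lemma}

\begin{proof}
Since $xf=x$, the relations \eqref{eq:f} give $(x\otimes x)\Delta(f)=x\otimes x$ and $\Delta(x)(f\otimes f)=\Delta(x)$. These show that the two elements are mutually inverse. The first one also shows that both sides of the cocycle condition equal $(x\otimes x\otimes x)\Delta^{(2)}(y)$. The counit conditions are immediate.
\end{proof}

One-sided antipodes give one-sided invertible \emph{matrices}, whereas Lemma \ref{lem:twist} requires elements. We pass from the former to the latter by means of a skew group algebra.

Let $\alpha$ be a bialgebra automorphism of $D$ with $\alpha^n=\id$. Then $D\#\Z_n=\bigoplus_{j\in\Z_n}Dg^j$, with $g^n=1$, $gd=\alpha(d)g$ and $g$ grouplike, is a bialgebra containing $D$. Suppose that $S\colon D\to D$ commutes with $\alpha$, is anti-multiplicative and anti-comultiplicative, and satisfies \eqref{eq:weak}. Then its extension $S(dg^j)=g^{-j}S(d)$ has the last three properties as well.

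Call a matrix $X=(x_{ij})_{i,j\in\Z_n}$ over $D$ \emph{equivariant} if $\alpha(x_{ij})=x_{i+1,j+1}$, and in this case put $\langle X\rangle=\sum_jx_{0j}g^j$. For equivariant $X$ and $Y$ we have
\begin{equation}\label{eq:bracket}
\langle X\rangle\langle Y\rangle=\sum_{j,l}x_{0j}y_{j,j+l}g^{j+l}=\langle XY\rangle,\qquad\langle I\rangle=1 .
\end{equation}

We shall also need representations to show that our presentations do not collapse. Call a square matrix $W$ over an algebra \emph{totally invertible} if all the matrices $W_1=W$, $W_{r+1}=(W_r^{-1})^t$ are defined. This property is preserved under conjugation by invertible scalar matrices. It holds for a block triangular matrix whose diagonal blocks have it.

\begin{lemma}\label{lem:module}
Over any field $\kappa$, there are a vector space $N$ of countable dimension, an infinite-dimensional subspace $P\subseteq N$ and a totally invertible $2\times2$ matrix $W$ over $\mathsf{End}(N)$ such that $W^t\colon N^2\to N^2$ is injective, $W^tN^2\cap P^2=0$, and $W^tN^2\oplus P^2$ has infinite codimension in $N^2$.
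\end{lemma}

\begin{proof}
Let $G=G_2$ be defined over $\kappa$. The matrix $A_1$ is totally invertible, and $A_1^t$ is injective on $G^2$ because $A_0A_1^t=I$. The matrix $E=I-A_1^tA_0$ is non-zero by Example \ref{ex:GNT}, and $EA_1^t=0$.

For $T\in GL_2(\kappa)$, there is an automorphism of $G$ sending $A_r$ to $T^{-1}A_rT$ for even $r$, and $A_r^t$ to $T^{-1}A_r^tT$ for odd $r$. It sends $E$ to $T^{-1}ET$. So if $Ev=0$ for some non-zero $v\in\kappa^2$, then $ETv=0$ for all $T$, and $E=0$, a contradiction. It follows that $A_1^tG^2\cap\kappa^2=0$.

Now let $N$ be the direct sum of copies of $G$ indexed by the natural numbers, and let $W$ be the action of $A_1$. Take for $P$ the span of the elements $1$ of the even copies. The odd copies make the codimension infinite.
\end{proof}

In the next two proofs, $N$, $P$ and $W$ are given by Lemma \ref{lem:module} over a residue field $\kappa$ of $\K$.

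\begin{proposition}\label{prop:e}
There is a twist of a strong right Hopf algebra which has neither a right nor a left antipode.
\end{proposition}

\begin{proof}
Let $D$ be generated by a grouplike element $e$ and the entries of multiplicative matrices $A_0,A_1,\dots$ with indices in $\Z_2$, subject to
\begin{gather*}
e^2=e,\qquad A_re=A_r\quad(r\neq1),\qquad eA_r=A_r\quad(r\neq0),\\
A_0A_1^t=I,\qquad A_rA_{r+1}^t=eI\quad(r\geq1),\qquad A_{r+1}^tA_re=eI\quad(r\geq0).
\end{gather*}
It is a bialgebra by \S\ref{ssec:matrices}. The assignments $S(1)=S(e)=e$ and $S(A_r)=A_{r+1}^te$ define an algebra anti-homomorphism $S\colon D\to eDe$. Indeed, the relations in the first line are clearly respected, and for all $r\geq0$ formula \eqref{eq:transpose} gives
\[
S(A_rA_{r+1}^t)^t=A_{r+2}^tA_{r+1}e=eI,\qquad S(A_{r+1}^tA_r)^t=A_{r+1}A_{r+2}^te=eI .
\]
Checking on generators, we see that $S$ is anti-comultiplicative and satisfies \eqref{eq:weak}.

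We claim that $e\neq1$. Let $V=N\oplus N'$, with $N'$ of countably infinite dimension, and let $e$ act as the projection onto $N$. Since $W^t$ is injective with cokernel of countably infinite dimension, it extends to a bijection $Y\colon V^2\to N^2$. Let $A_1^t$ act as $Y$. Let $A_0$ act as $Y^{-1}$ on $N^2$, and $A_r$ as $W_r$ on $N^2$ for $r\geq2$, all of these being zero on $(N')^2$. The relations are satisfied, and $e$ is not the identity of $V$.

Let $\alpha$ be the automorphism of $D$ which fixes $e$ and makes every $A_r$ equivariant. It commutes with $S$. Put $B=D\#\Z_2$. Since $e$ is a grouplike idempotent, $eBe$ is a bialgebra with unit $e$, and the restriction of $S$ makes it a strong right Hopf algebra. By \eqref{eq:bracket}, the elements $x=\langle A_0\rangle$ and $y=\langle A_1^t\rangle$ satisfy $xy=1$, $yx=e$ and $\varepsilon(x)=1$. Lemma \ref{lem:twist} provides a twist $J$ with
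\[
J\Delta(b)J^{-1}=(x\otimes x)\Delta(ybx)(y\otimes y).
\]
Hence $b\mapsto ybx$ is an isomorphism of bialgebras $B^J\to eBe$, and $B$ is a twist of a strong right Hopf algebra. A right or left antipode of $B$ would give a one-sided inverse of the idempotent $e\neq1$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:f}
There is a twist of a strong right Hopf algebra which is a right Hopf algebra but not a strong one.
\end{proposition}

\begin{proof}
Index the matrices of $G_3$ by $\Z_3$, write $A_0=(a_{ij})$, and let $\lambda=(1,1,1)$. Let $D$ be the quotient of $G_3$ by the relations
\begin{equation}\label{eq:relations}
A_1\lambda^t=\lambda^t,\qquad a_{ij}(A_1^tA_0-I)=0\quad(i,j\in\Z_3).
\end{equation}
The second family reads $(I\otimes v^t)(A_0\boxtimes A_1\boxtimes A_0)=A_0(I\otimes v^t)$, so $D$ is a bialgebra by \S\ref{ssec:matrices}. In $D$ we have $A_2^t\lambda^t=A_2^tA_1\lambda^t=\lambda^t$. Moreover, $S(A_1^tA_0)^t=A_1A_2^t=I$ in $G_3$. Thus $S$ descends to $D$, which is a strong right Hopf algebra.

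Put $c^{(l)}=\sum_ia_{il}$ and $f=c^{(0)}$. Since $\lambda A_1^t=\lambda$, the element $c^{(l)}$ is the $l$-th entry of $\lambda A_1^tA_0$. By \eqref{eq:relations},
\begin{equation}\label{eq:c}
a_{ij}c^{(l)}=a_{ij},\qquad\text{and so}\qquad c^{(j)}c^{(l)}=c^{(j)} .
\end{equation}
As $\Delta(f)=\sum_jc^{(j)}\otimes a_{j0}$, the idempotent $f$ satisfies \eqref{eq:f}. Also $S(f)=1$, since $S(f)$ is a row sum of $A_1$.

We claim that $f\neq1$. Choose a linear map $z\colon N\to N^2$ which sends $P$ bijectively onto a complement of $W^tN^2\oplus P^2$. Choose $T\in GL_3(\kappa)$ with first row $\lambda$, and put
\[
Y=T^{-1}\begin{pmatrix}1&0\\ z&W^t\end{pmatrix}T\colon N^3\to N^3 .
\]
Then $\lambda Y=\lambda$ and $Y^t$ is totally invertible. The map $P\oplus N^2\to N^2/P^2$ induced by $(z,W^t)$ is bijective, and $P^3$ is stable under $T$. Therefore $Y$ is injective and $N^3=YN^3\oplus P^3$.

Let $A_1$ act as $Y^t$, which determines the action of $A_r$ for $r\geq2$. Let $A_0$ act as the left inverse of $Y$ with kernel $P^3$. Then $A_1^tA_0-I$ takes its values in $P^3$, while every $a_{ij}$ kills $P$. So \eqref{eq:relations} holds and $N$ is a $D$-module. As $fP=0$, the claim follows.

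Let $\alpha$ be the automorphism of $D$ which makes every $A_r$ equivariant. It commutes with $S$, so $C=D\#\Z_3$ is a strong right Hopf algebra. Put $x=\langle A_0\rangle$ and $y=f\langle A_1^t\rangle$. By \eqref{eq:c}, $xf=\sum_ja_{0j}c^{(j)}g^j=x$. By \eqref{eq:bracket} and \eqref{eq:relations}, we then get
\[
xy=\langle A_0A_1^t\rangle=1,\qquad yx=f\langle A_1^tA_0\rangle=f,\qquad\varepsilon(x)=1 .
\]
Let $J$ be the twist of Lemma \ref{lem:twist}. The element of Proposition \ref{prop:twist} is
\[
U=xy_1S(y_2)S(x)=xS(x).
\]
Since $S(xy)=1$ and $S(yx)=S(f)=1$, the element $S(x)$ is invertible. On the other hand, $x$ is right invertible but not invertible, because $f\neq1$. So the same is true of $U$, and Proposition \ref{prop:twist} shows that $C^J$ has the required properties.
\end{proof}

Propositions \ref{prop:twist}, \ref{prop:e} and \ref{prop:f}, together with Lemma \ref{lem:projective}, give our last main result.

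\begin{theorem}\label{thm:hopfish}
Over every non-zero commutative ring there exist
\begin{enumerate}
\item a hopfish bialgebra which has neither a right nor a left antipode;
\item a hopfish right Hopf algebra $B$ for which every $\sigma_M$ is injective, but $i_B$ is not surjective.
\end{enumerate}
Both are twists of strong right Hopf algebras. Hence the hopfish property does not imply that $\sigma$ is invertible, even for right Hopf algebras. Moreover, neither the Frobenius property of $-\otimes B$ nor the existence of a right antipode is invariant under twists.
\end{theorem}

\begin{remark}\label{rem:open}
For a right Hopf algebra, the Frobenius property amounts to (I) and (S) together. By Theorems \ref{thm:main}, \ref{thm:independent} and \ref{thm:hopfish}, the hopfish property implies (I), it does not imply (S), and neither of (I) and (S) implies the other. We do not know whether a hopfish bialgebra with an anti-multiplicative right antipode must be a strong right Hopf algebra. Nor do we know whether every hopfish bialgebra is a twist of a strong right Hopf algebra, which would be the converse of Proposition \ref{prop:twist}(1).
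\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} A.~Ardizzoni, L.~Bottegoni, \emph{Semiseparable functors}, arXiv:2202.12113.

\bibitem{AMS} A.~Ardizzoni, C.~Menini, P.~Saracco, \emph{On the Hopf envelope of finite-dimensional bialgebras}, arXiv:2504.05821.

\bibitem{BFS} L.~Bottegoni, D.~Ferri, P.~Saracco, \emph{Frobenius functors and one-sided Hopf algebras in braided monoidal categories}, arXiv:2609.13028.

\bibitem{Drinfeld} V.~G.~Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem{GNT} J.~A.~Green, W.~D.~Nichols, E.~J.~Taft, \emph{Left Hopf algebras}, J. Algebra \textbf{65} (1980), 399--411.

\bibitem{Jans} J.~P.~Jans, \emph{Some aspects of torsion}, Pacific J. Math. \textbf{15} (1965), 1249--1259.

\bibitem{LS} R.~G.~Larson, M.~E.~Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

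\bibitem{LT} A.~Lauve, E.~J.~Taft, \emph{A class of left quantum groups modeled after $\mathrm{SL}_q(n)$}, arXiv:0908.3718.

\bibitem{Majid} S.~Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.

\bibitem{Nichols} W.~D.~Nichols, \emph{Bialgebras of type one}, Comm. Algebra \textbf{6} (1978), 1521--1552.

\bibitem{NT} W.~D.~Nichols, E.~J.~Taft, \emph{The left antipodes of a left Hopf algebra}, Contemp. Math. \textbf{13} (1982), 363--368.

\bibitem{PV} C.~E.~Parra, J.~Vit\'oria, \emph{Properties of abelian categories via recollements}, arXiv:1710.04632.

\bibitem{RT} S.~Rodr\'{\i}guez-Romo, E.~J.~Taft, \emph{A left quantum group}, J. Algebra \textbf{286} (2005), 154--160.

\bibitem{Sar} P.~Saracco, \emph{Hopf modules, Frobenius functors and (one-sided) Hopf algebras}, J. Pure Appl. Algebra \textbf{225} (2021), 106537; arXiv:1904.13065.

\bibitem{TWZ} X.~Tang, A.~Weinstein, C.~Zhu, \emph{Hopfish algebras}, Pacific J. Math. \textbf{231} (2007), 193--216.

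\end{thebibliography}

\end{document}
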